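\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\begin{center}
{\LARGE On the complete integrability of coproduct Hamiltonians for the orthogonal and symplectic quantum algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.} For a simple Lie algebra of rank greater than one, the coproducts of Casimir elements are too few to make a coproduct Hamiltonian integrable. We construct the missing integrals explicitly for the quantum algebras $U_q(\g)$ of types $B$, $C$, $D$ and any number of sites. They generate a commutative algebra of the largest possible transcendence degree. In types $B$ and $C$ its two-site version deforms the Gaudin algebra, and its spectrum is simple on the singular vectors of every tensor product of irreducible finite-dimensional modules. In type $D$ the two-site multiplicities are at most two.

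\section{Quantum algebras of types $B$, $C$, $D$: main definitions}

Let $\g\subset\mathfrak{gl}_n(\C)$ be $\mathfrak{so}_{2r+1}$ or $\mathfrak{sp}_{2r}$ with $r\ge2$, or $\mathfrak{so}_{2r}$ with $r\ge4$. Put $\eta=1$ in the orthogonal case, $\eta=-1$ in the symplectic case, and
\[
b=\tfrac12(\dim\g+r).
\]
The nonzero weights of $\C^n$ are $\pm\delta_1,\dots,\pm\delta_r$, with the $\delta_i$ orthonormal. Let $\h$ be the Cartan subalgebra and $\Lambda$ the weight lattice. We write $\sigma$ for the diagram involution $\delta_r\mapsto-\delta_r$ in type $D$, and for the identity in types $B$ and $C$.

The Drinfeld--Jimbo Hopf algebra $U=U_q(\g)$ over $\Bbbk=\C(q^{1/4})$ has generators $E_i$, $F_i$ and group-like generators $K_\mu$, $\mu\in\Lambda$, with
\[
\Delta E_i=E_i\ot1+K_{\alpha_i}\ot E_i,\qquad \Delta F_i=F_i\ot K_{-\alpha_i}+1\ot F_i .
\]
Its counit, antipode and centre are $\varepsilon$, $S$ and $Z$, and $\Delta^{(N)}:U\to U^{\ot N}$ is the iterated coproduct. All modules are finite-dimensional of type $1$; they separate the elements of $U^{\ot N}$. The irreducible modules are $V_\lambda$, the vector module is $V$, and $\check{\mathcal R}$ is the braiding. Standard facts on these objects are taken from \cite{CP}.

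There are intertwiners $\cap:V\ot V\to\Bbbk$ and $\cup:\Bbbk\to V\ot V$ with
\begin{equation}\label{snake}
(\cap\ot1)(1\ot\cup)=1=(1\ot\cap)(\cup\ot1).
\end{equation}
The operators $g=\check{\mathcal R}_{V,V}$ and $e=\cup\cap$ represent the Birman--Murakami--Wenzl (BMW) algebra with parameter $\nu=\eta q^{\eta-n}$. In particular
\begin{equation}\label{bmw}
g-g^{-1}=(q-q^{-1})(1-e),\qquad ge=eg=\nu e .
\end{equation}
The double braidings
\[
Y=\check{\mathcal R}_{V,M}\check{\mathcal R}_{M,V}\ \text{ on } M\ot V,\qquad
Y'=\check{\mathcal R}_{M',V}\check{\mathcal R}_{V,M'}\ \text{ on } V\ot M'
\]
are given by $n\times n$ matrices over $U$ which do not depend on the modules $M$, $M'$. Each of them satisfies the affine BMW relations \cite{OR}:
\begin{equation}\label{aff}
YgYg=gYgY,\qquad eYgYg=YgYge=\nu^2e,\qquad eY^ke\in Ze .
\end{equation}

We need two limits $q\to1$. Let $\cO\subset\Bbbk$ be the local ring at $q^{1/4}=1$, and $h=q-1$. With quantum root vectors $E_\alpha,F_\alpha$, the ordered monomials $\prod(hF_\alpha)^{i_\alpha}K_\mu\prod(hE_\alpha)^{j_\alpha}$ are an $\cO$-basis of a Hopf subalgebra $\A$. The quotient $\A/h\A$, with the bracket induced by $h^{-1}[\cdot,\cdot]$, is the Poisson co-algebra $\C[G^*]$ of the dual Poisson group \cite[\S12]{DP}. Its generic corank is $r$. A bar denotes reduction modulo $h$ in $\A^{\ot N}$ or $\cO$.

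Next, let $x_j$ run over the elements $F_\alpha$, $(K_{\omega_i}-1)/h$, $E_\alpha$, where the $\omega_i$ are the fundamental weights. Together with $\A$ they generate an $\cO$-form $\cU$ with $\cU/h\cU=U(\g)$, and they reduce to a basis of $\g$. Expanding $K_\mu$ in powers of the $K_{\omega_i}-1$, we get, for $u\in\A^{\ot N}$ and any $k$,
\begin{equation}\label{taylor}
u\equiv\sum_{|J|\le k}a_J\,h^{|J|}x^J \pmod{h^{k+1}\cU^{\ot N}},\qquad a_J\in\cO .
\end{equation}
Here the $x^J$ are ordered monomials, and the $\bar a_J$ are the Taylor coefficients of $\bar u$ at the unit of $(G^*)^N$. The lowest nonzero homogeneous Taylor term is called the \emph{leading form} of $\bar u$.

By the product formula for the universal $R$-matrix, $Y^{\pm1}$ and $Y'^{\pm1}$ have entries in $\A$. The reductions $\bar Y$, $\bar Y'$ take values in $SO_n$ or $Sp_n$. Both have the expansion $1+X+\cdots$ at the unit, where $X:\g^*\to\g$ is the isomorphism given by an invariant form. We use $X$ to regard $S(\g)$ as the algebra of polynomials on $\g$.

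\section{Casimir elements and the missing integrals}

For $C\in Z$ and $1\le m\le N$, the elements
\begin{equation}\label{cas}
1^{\ot(m-1)}\ot C\ot1^{\ot(N-m)},\qquad \Delta^{(m)}(C)\ot1^{\ot(N-m)}
\end{equation}
commute with each other and with every Hamiltonian $\Delta^{(N)}(\mathcal H)$, $\mathcal H\in U$. This is the co-algebra method of Ballesteros and Ragnisco \cite{BR}. It is also the main lemma of Samoilenko, Y.~Prykarpatsky, Blackmore and A.~Prykarpatsky \cite{SPBP}, who infer Liouville--Arnold integrability under further conditions that they do not specify.

The number of integrals is a known difficulty of the method \cite{BBHMR}. The family (\ref{cas}) has transcendence degree at most $(2N-1)r$. A complete family commuting with $\Delta^{(N)}(U)$ needs $(N-1)b+r$ members, so at least $(N-1)(b-2r)>0$ are missing.

In the undeformed case the gap is filled by the Gaudin algebra $\Gamma\subset(U(\g)^{\ot2})^{\g}$ of Feigin, Frenkel and Reshetikhin \cite{FFR}, iterated as in the bending flows of \cite{CFR}. Its spectrum is simple by Rybnikov \cite{R2}. A Drinfeld twist carries $\Gamma$ to the deformed setting, but only into the $h$-adic completion. In type $A$, commuting transfer matrices in the uncompleted algebra come from a Lax matrix linear in the spectral parameter \cite{Al,GSS}. That construction rests on the evaluation homomorphism from the quantum affine algebra, which has no analogue for $U$ outside type $A$. We know of no earlier complete commuting family in $U^{\ot N}$ extending (\ref{cas}) in types $B$, $C$, $D$.

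In (\ref{tm}) below we define series $t_1(x),\dots,t_n(x)\in(U\ot U)[[x]]$. Let $\B_2$ be generated by their coefficients, $Z\ot Z$ and $\Delta(Z)$. For $N>2$ let $\B_N$ be generated by
\begin{equation}\label{BN}
\B_{N-1}\ot1\qquad\text{and}\qquad(\Delta^{(N-1)}\ot\mathrm{id})(\B_2).
\end{equation}
We say that a commutative algebra has \emph{simple spectrum} on a space if one of its elements acts there with pairwise distinct eigenvalues, taken in an algebraic closure.

\begin{theorem}\label{main}
Let $N\ge2$.

{\rm(a)} The algebra $\B_N$ is commutative, contains the elements {\rm(\ref{cas})}, and commutes with $\Delta^{(N)}(U)$.

{\rm(b)} $\trdeg\B_N=(N-1)b+r$. No commutative subalgebra of $U^{\ot N}$ commuting with $\Delta^{(N)}(U)$ has a larger transcendence degree. If $\M\subset U$ is commutative with $\trdeg\M=b$, then $\B_N\cdot\Delta^{(N)}(\M)$ has transcendence degree $Nb$, the largest possible in $U^{\ot N}$.

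{\rm(c)} In types $B$ and $C$ the image of $\B_2\cap\cU^{\ot2}$ in $U(\g)^{\ot2}$ is $\Gamma$. Moreover, $\B_N$ has simple spectrum on the singular vectors of $V_{\lambda_1}\ot\dots\ot V_{\lambda_N}$ for all $\lambda_1,\dots,\lambda_N$.

{\rm(d)} In type $D$ the joint eigenvalues of $\B_2$ on the singular vectors of weight $\lambda''$ in $V_\lambda\ot V_{\lambda'}$ have multiplicity at most two. They are simple unless $\sigma$ fixes all of $\lambda,\lambda',\lambda''$. The spectrum of $\B_N$ on singular vectors is simple if $\sigma$ fixes none of $\lambda_2,\dots,\lambda_N$.
\end{theorem}

Thus $\Delta^{(N)}(\mathcal H)$ is completely integrable as soon as $\mathcal H$ is. Algebras $\M$ as in (b) are constructed in Section 6.

\section{Boundary transfer matrices and their commutativity}

We take an open chain with no bulk sites and place the two factors of $U\ot U$ at its two boundaries. The method is Sklyanin's \cite{Sk}, combined with fusion \cite{MN}. The boundary matrix is due to Isaev and Ogievetsky \cite{IO}; related transfer matrices in affine BMW algebras appear in \cite{IKT}.

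Put $\kappa=(q\nu)^{-1}$, choose $\xi\in\cO$ with $\xi^2=\nu/q$, and set
\begin{equation}\label{RL}
R(u)=g+(q-q^{-1})\Big(\frac{u}{1-u}+\frac{u}{u-\kappa}\,e\Big),\qquad L(x)=\frac{Y-\xi x}{\xi-xY}.
\end{equation}
Up to scalar factors these are the elements of \cite[Section 2 and Proposition 2]{IO}, with $a=-q^{-1}$ and $c=\nu^2$ in the notation used there. By those results, the BMW relations and (\ref{aff}) imply
\begin{equation}\label{re}
\begin{aligned}
R_i(u)R_{i+1}(uv)R_i(v)&=R_{i+1}(v)R_i(uv)R_{i+1}(u),\\
R(x/y)L(x)R(xy)L(y)&=L(y)R(xy)L(x)R(x/y).
\end{aligned}
\end{equation}
Here $R_i$ acts on the copies $i,i+1$ of $V$, and $L$ acts on $M$ and the adjacent copy. On the eigenspaces $g=q,\,-q^{-1},\,\nu$ the eigenvalues of $R(u)$ are
\[
f(u)=\frac{q-q^{-1}u}{1-u},\qquad \frac{qu-q^{-1}}{1-u},\qquad \frac{qu-q^{-1}}{1-u}\cdot\frac{1-\kappa u}{u-\kappa}.
\]
Hence $R(q^{-2})$ is a nonzero multiple of the projector onto $\ker(g-q)$.

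Tensor products of self-dual objects are paired by nested cups and caps. The quarter turn of $\phi:D_1\ot D_2\to D_3\ot D_4$ is
\[
\rot\phi=(\cap_{D_3}\ot1\ot1)(1\ot\phi\ot1)(1\ot1\ot\cup_{D_2}).
\]
By (\ref{snake}) this operation is invertible and exchanges $1$ and $e$. By naturality of the braiding, $\rot g=g^{-1}$. From (\ref{bmw}) and the eigenvalues above we get
\begin{equation}\label{uc}
R(u)R(1/u)=f(u)f(1/u),\qquad \rot R(u)=R(\kappa/u).
\end{equation}

Let the hyperoctahedral group act on tuples $\mathbf u=(u_1,\dots,u_m)$: the generator $s_0$ inverts $u_1$, and $s_i$ exchanges $u_i$ and $u_{i+1}$. Put $T_{s_0}(\mathbf u)=L(u_1)$ and $T_{s_i}(\mathbf u)=R_i(u_{i+1}/u_i)$. Equations (\ref{re}) are the nontrivial braid relations. So reduced words define operators $T_w(\mathbf u)$ on $M\ot V^{\ot m}$ with
\begin{equation}\label{coc}
T_{ww'}(\mathbf u)=T_w(w'\mathbf u)\,T_{w'}(\mathbf u)\quad\text{if }\ell(ww')=\ell(w)+\ell(w').
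\end{equation}
We use three elements. The reversal of a tuple is $w_0$. The element $\omega_m$ sends $\mathbf u$ to $(u_m^{-1},\dots,u_1^{-1})$; it is shortest in its left and right $S_m$-cosets, and $T_{\omega_m}$ is a product of factors $L(u_i)$ and $R(u_iu_j)$, $i<j$. The element $\beta_{lm}$ exchanges a block of length $l$ with a following block of length $m$.

Write $[x]=(q^{1-m}x,q^{3-m}x,\dots,q^{m-1}x)$, let $[x]^\circ$ be its reversal, and put
\[
W_m=\bigcap_i\ker(g_i-q)\subset V^{\ot m}.
\]
The factors of $T_{w_0}([x]^\circ)$ have the form $R_i(q^{-2k})$, $k\ge1$, and act on $W_m$ by the nonzero scalars $f(q^{-2k})$. A reduced word for $w_0$ may begin, or end, with any $s_i$, $i\ge1$, and the corresponding factor is $R_i(q^{-2})$. Therefore a multiple $P_m$ of $T_{w_0}([x]^\circ)$ is a projector onto $W_m$ with $g_iP_m=P_mg_i=qP_m$.

Any other polynomial $P$ in the $g_i$ with these properties satisfies $P=PP_m=P_m$. So $P_m$ is unchanged by the mirror substitution $g_i\mapsto g_{m-i}$ and by a half turn. In particular the nested cups and caps, projected by $P_m$, make $W_m$ self-dual.

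By (\ref{coc}),
\begin{equation}\label{pass}
\begin{aligned}
T_{\omega_m}([x])\,P_m&=P_m\,T_{\omega_m}([x]^\circ),\\
T_{\beta_{lm}}([x],\mathbf v)\,(P_l\ot1)&=(1\ot P_l)\,T_{\beta_{lm}}([x]^\circ,\mathbf v),
\end{aligned}
\end{equation}
and similarly for the second block. We may therefore define by restriction
\begin{align*}
L_m(x)&=T_{\omega_m}([x]):M\ot W_m\to M\ot W_m,\\
R_{lm}(y/x)&=T_{\beta_{lm}}([x],[y]):W_l\ot W_m\to W_m\ot W_l .
\end{align*}
Define $L'_m(x)$ on $W_m\ot M'$ in the same way, using $Y'$ and numbering the copies of $V$ from the right. Put
\[
Q_{lm}(x,y)=L_l(x)R_{ml}(xy)L_m(y),\qquad Q'_{lm}(x,y)=L'_l(x)R_{lm}(xy)L'_m(y).
\]

\begin{lemma}\label{fus}
For given $l,m$ there is a nonzero scalar function $\rho(t)=\rho(1/t)$, symmetric in $l$ and $m$, such that
\begin{gather}
R_{ml}(1/t)R_{lm}(t)=\rho(t),\qquad \rot R_{lm}(t)=R_{ml}(\kappa/t),\label{f1}\\
R_{lm}(x/y)\,Q_{lm}(x,y)=Q_{ml}(y,x)\,R_{ml}(x/y),\label{f2}\\
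R_{ml}(x/y)\,Q'_{lm}(x,y)=Q'_{ml}(y,x)\,R_{lm}(x/y).\label{f3}
\end{gather}
\end{lemma}

\begin{proof}
The operator $T_{\beta_{lm}}(\mathbf u,\mathbf v)$ is a grid with $R(v_j/u_i)$ at the crossing of the lines $i$ and $j$. Applying (\ref{uc}) at each crossing gives the first identity, with $\rho=\prod_{i,j}f(v_j/u_i)f(u_i/v_j)$ for $\mathbf u=[1]$, $\mathbf v=[t]$.

A quarter turn of the grid turns each crossing and reverses the order of the $\mathbf v$-lines. Hence
\[
\rot T_{\beta_{lm}}([x],[y])=T_{\beta_{ml}}([y/\kappa]^\circ,[x]).
\]
By (\ref{pass}) the reversal has no effect once projectors stand on both sides. This proves (\ref{f1}).

We have $\omega_{l+m}=\omega_l\beta_{ml}\omega_m=\omega_m\beta_{lm}\omega_l$ and $\beta_{lm}\omega_{l+m}=\omega_{l+m}\beta_{ml}$, and lengths add in all these products. Apply (\ref{coc}) to the last identity at $([y],[x])$ and restrict to $M\ot W_m\ot W_l$. This gives (\ref{f2}). The mirror image of $R_{lm}(t)$ is $R_{ml}(t)$, so (\ref{f3}) is the mirror image of (\ref{f2}).
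\end{proof}

Let $D_1,D_2$ be tensor products of spaces $W_m$, and let a tilde reverse the order of factors. For $\phi:M\ot D_1\to M\ot D_2$ and $\phi':\tilde D_1\ot M'\to\tilde D_2\ot M'$ put
\[
\langle\phi,\phi'\rangle=(1\ot\cap\ot1)(\phi\ot\phi')(1\ot\cup\ot1)\in\mathrm{End}(M\ot M').
\]
The transfer matrices are
\begin{equation}\label{tm}
t_m(x)=\big\langle L_m(x),\,L'_m(-\kappa/x)\big\rangle .
\end{equation}
The expansions of $L$ at $0$ and of $L'$ at $\infty$ have coefficients which are Laurent polynomials in $Y$ and $Y'$, and $R$ is regular at $0$ and $\infty$. Thus $t_m(x)\in(U\ot U)[[x]]$.

\begin{proof}[Proof of Theorem \ref{main}(a)]
The $t_m(x)$ are built from intertwiners, so they commute with $\Delta(U)$. We check that they commute with each other on $M\ot M'$, where they are rational in $x$. Put $x'=-\kappa/x$ and $y'=-\kappa/y$. The expression $\langle Q_{lm}(x,y),Q'_{lm}(x',y')\rangle$ contains the inner part
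\[
\Psi=(1\ot\cap_{W_m}\ot1)\big(R_{ml}(xy)\ot R_{lm}(x'y')\big)(1\ot\cup_{W_l}\ot1).
\]
Its quarter turn is the composite of the quarter turns of its two factors. Since $x'y'=\kappa^2/xy$, (\ref{f1}) gives
\[
\rot\Psi=R_{ml}(xy/\kappa)R_{lm}(\kappa/xy)=\rho(\kappa/xy).
\]
Hence $\Psi=\rho(\kappa/xy)\cup_{W_l}\cap_{W_m}$, and
\begin{equation}\label{prod}
\langle Q_{lm}(x,y),Q'_{lm}(x',y')\rangle=\rho(\kappa/xy)\,t_l(x)\,t_m(y).
\end{equation}

Now pair (\ref{f2}) at $(x,y)$ with (\ref{f3}) at $(x',y')$. Here $x'/y'=y/x$. By (\ref{f1}) the half turn of $R_{lm}(t)$ is $R_{lm}(t)$, so the outer $R$-factors slide around the caps on the left side and around the cups on the right side. On each side they cancel to the scalar $\rho(x/y)$. Thus the left side of (\ref{prod}) is symmetric under $(l,x)\leftrightarrow(m,y)$, and $[t_l(x),t_m(y)]=0$.

This proves (a) for $N=2$. For larger $N$, the two algebras in (\ref{BN}) commute because $\B_{N-1}$ commutes with $\Delta^{(N-1)}(U)$. Both commute with $\Delta^{(N)}(U)$ by coassociativity.
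\end{proof}

\section{The Poisson co-algebra and the number of integrals}

The entries of $R(q^{-2k})$ lie in $\cO$, since the factor $q-q^{-1}$ in (\ref{RL}) cancels the simple poles, and $f(q^{-2k})$ is a unit. So $P_m$ is defined over $\cO$, and the coefficients of $t_m$ lie in $\A^{\ot2}$. Let $\cC\subset\B_2\cap\A^{\ot2}$ be the $\cO$-algebra generated by the coefficients of $t_1,\dots,t_n$ and by the Casimir elements $\langle Y^k,1\rangle$ and $\langle1,Y'^k\rangle$. On $G^*\times G^*$ write $A=\bar Y$ for the first factor and $B=\bar Y'$ for the second.

\begin{lemma}\label{det}
The reduction $\bar\cC$ contains all coefficients of
\[
\Phi=\det\big(\tau_0(AB+1)+\tau_1(A-1)(B+1)+\tau_2(A+1)(B-1)\big).
\]
Let $\F'$ be the algebra generated by the coefficients of $\det(\tau_0+\tau_1X+\tau_2X')$ on $\g\oplus\g$. Every nonzero homogeneous element of $\F'$ is the leading form of an element of $\bar\cC$.
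\end{lemma}

\begin{proof}
The expansions of $R$ at $0$ and $\infty$ reduce to the flip. The operator $\bar P_m$ projects onto the symmetric tensors, traceless ones if $\eta=1$. Hence $\bar L_m$ is the restriction of $\bar L^{\ot m}$, and likewise for $L'$.

We have $\bar\xi^2=\bar\kappa=\eta$, and the adjoint of $B$ for the invariant form is $B^{-1}$. Put $w=\bar\xi x$ and $\varphi_w(A)=(A-w)(1-\eta wA)^{-1}$. Then $\bar L(x)=\bar\xi^{-1}\varphi_w(A)$, and the adjoint of $\bar L'(-\eta/x)$ is $\bar\xi\,\varphi_{-w}(B)$. For $\eta=1$ these matrices are orthogonal. Consequently
\[
\bar t_m(x)=\eta^m\chi_m(\Theta),\qquad \Theta=\varphi_w(A)\,\varphi_{-w}(B),
\]
where $\sum_m\chi_m(\Theta)\tau^m$ is $(1-\tau^2)/\det(1-\tau\Theta)$ for $\eta=1$, and $1/\det(1-\tau\Theta)$ for $\eta=-1$.

So $\bar\cC$ contains the coefficients of $\det(\Theta-\tau)$. It also contains $\tr A^k$ and $\tr B^k$. Multiplying by $\det(1-\eta wA)\det(1+\eta wB)$, we obtain the coefficients of
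\[
\det\big(-(w^2+\tau)+w(1+\eta\tau)(A-B)+(1+\tau w^2)AB\big).
\]
The three scalar factors define a dominant map from the $(w,\tau)$-plane to $\mathbb P^2$. Hence $\bar\cC$ contains the determinant of every linear combination of $1$, $A-B$ and $AB$, and $\Phi$ is such a determinant.

Finally, the coefficient of $\tau_0^{n-i-j}\tau_1^i\tau_2^j$ in $\Phi$ vanishes to order at least $i+j$ at the unit. Its term of that order is the corresponding coefficient of $2^n\det(\tau_0+\tau_1X+\tau_2X')$.
\end{proof}

\begin{lemma}\label{red}
Let $\mathcal S\subset U^{\ot N}$ be a commutative $\Bbbk$-subalgebra and $\bar{\mathcal S}$ the reduction of $\mathcal S\cap\A^{\ot N}$. Then $\trdeg_{\Bbbk}\mathcal S=\trdeg_\C\bar{\mathcal S}$.
\end{lemma}

\begin{proof}
A relation over $\Bbbk$ can be scaled to have a nonzero reduction, which gives the inequality $\ge$.

For the converse, give $E_i,F_i$ degree $1$ and $K_\mu$ degree $\|\mu\|$. Since $\|\alpha_i\|\le2$, this defines an algebra filtration by finite-dimensional spans of ordered monomials. If $\mathcal S$ contains $p$ algebraically independent elements, its part of degree at most $k$ has dimension at least a positive constant times $k^p$. Reduction preserves this dimension and produces Laurent polynomials of degree $O(k)$.

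Let $p'=\trdeg\bar{\mathcal S}$. A transcendence basis of $\bar{\mathcal S}$ stays independent on a general affine subspace of dimension $p'$. Restriction to that subspace is injective on $\bar{\mathcal S}$, because each nonzero element divides a nonzero polynomial in the basis. So the dimension above is $O(k^{p'})$, and $p\le p'$.
\end{proof}

We recall the argument shift method. Let $p_1,\dots,p_r$ be homogeneous generators of $S(\g)^\g$, and let $p_{ij}(X,X')$ be the part of $p_i(X+X')$ of degree $j$ in $X'$. For every regular $c\in\g$, the $b$ polynomials $p_{ij}(c,\cdot)$, $1\le j\le\deg p_i$, are algebraically independent \cite[Theorem 3.11]{FFTL}. They generate a Poisson-commutative algebra $\F_c$ \cite{MF}, which is maximal if $c$ is also semisimple \cite{Ta}.

Let $\F$ be generated by all $p_{ij}$, $j\ge0$. In types $B$ and $C$ we have $\F=\F'$. In type $D$ one must adjoin to $\F'$ the coefficients of the Pfaffian $\mathrm{Pf}(\tau_1X+\tau_2X')$, which are algebraic over $\F'$.

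\begin{proof}[Proof of Theorem \ref{main}(b)]
The coproduct reduces to pull-back by the multiplication of $G^*$, whose differential at the unit is addition. By Lemma \ref{det}, the leading forms of $\bar\B_N$ include the nonzero coefficients of
\[
\det(\tau_0+X_1),\qquad \det\big(\tau_0+\tau_1(X_1+\dots+X_{k-1})+\tau_2X_k\big),\quad 2\le k\le N .
\]
Their Jacobian matrix is block triangular. By the argument shift method its diagonal blocks have generic ranks $r,b,\dots,b$. Functions with algebraically independent leading forms are algebraically independent. Hence $\trdeg\B_N\ge(N-1)b+r$.

Take a general point of $(G^*)^N$. The Poisson form on its cotangent space has corank $Nr$, so isotropic subspaces have dimension at most $Nb$. With Lemma \ref{red} this bounds the transcendence degree of every commutative subalgebra by $Nb$.

Multiplication $(G^*)^N\to G^*$ is a Poisson submersion. So the pulled-back cotangent space $\Pi$ has a radical of dimension $r$ and contains isotropic subspaces $\Pi_0$ of dimension $b$. Let $\mathcal S$ be commutative and commute with $\Delta^{(N)}(U)$, and let $I$ be spanned by the differentials of $\bar{\mathcal S}$. Then $I$ is isotropic and orthogonal to $\Pi$, whence
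\[
\dim I+b-r\le\dim(I+\Pi_0)\le Nb .
\]
By Lemma \ref{red}, $\trdeg\mathcal S\le(N-1)b+r$. The last assertion follows by taking $\mathcal S=\B_N$ and letting $\Pi_0$ be the pull-back of the span of the differentials of $\bar\M$.
\end{proof}

The proof also gives the Poissonian statement: $\bar\B_N$ extends the pull-back of any Liouville integrable system on $G^*$ to a Liouville integrable system on $(G^*)^N$.

\section{The Gaudin limit and the spectrum}

We use the following facts about the two-point Gaudin algebra \cite{FFR}, \cite[Sections 2 and 3]{R2}. It is a commutative subalgebra $\Gamma\subset(U(\g)^{\ot2})^\g$ with $\gr\Gamma\supset\F$. It has simple spectrum on the singular vectors of every tensor product of two irreducible finite-dimensional $\g$-modules.

For two points the quadratic Gaudin Hamiltonians are combinations of Casimir elements and do not determine $\Gamma$. A quartic one does. Let $H(X,X')\in\F'$ be the part of $\tr(X+X')^4$ of bidegree $(2,2)$. The first half of the next proof adapts an argument of Rybnikov \cite{R1}.

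\begin{lemma}\label{cent}
The Poisson centralizer of $H$ in $S(\g\oplus\g)^\g$ is $\F$.
\end{lemma}

\begin{proof}
For $c\in\h$ put $c_i=\delta_i(c)$. In terms of root vectors,
\[
H(c,\cdot)\equiv\sum_{\alpha>0}\gamma_\alpha(c)\,e_\alpha e_{-\alpha}\pmod{S^2(\h)}.
\]
Expanding $4\tr(c^2X'^2)+2\tr(cX'cX')$ shows that, up to nonzero constants, $\gamma_\alpha=c_i^2\pm c_ic_j+c_j^2$ for $\alpha=\delta_i\mp\delta_j$, and $\gamma_\alpha=c_i^2$ for $\alpha=\delta_i$ or $2\delta_i$.

Put $h_\alpha=[e_\alpha,e_{-\alpha}]$. The $\h$-valued polynomials $\gamma_\alpha(c)h_\alpha$ are linearly independent. Indeed, $c_ic_j$ occurs only for the two roots $\delta_i\pm\delta_j$, whose $h_\alpha$ are independent, and the remaining roots give distinct monomials. Fix a regular $c$ outside a countable union of proper subvarieties, so that the vectors $\gamma_\alpha(c)h_\alpha$ satisfy no integer relation.

Let $\phi\in S(\g)^\h$ commute with $H(c,\cdot)$. Its part of lowest degree in the root vectors is killed by
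\[
\sum_{\alpha>0}\gamma_\alpha(c)\,h_\alpha\Big(e_{-\alpha}\frac{\partial}{\partial e_{-\alpha}}-e_\alpha\frac{\partial}{\partial e_\alpha}\Big).
\]
That part is therefore a polynomial in $\h$ and the products $e_\alpha e_{-\alpha}$, that is, in $b$ variables. Counting dimensions in each degree, we see that the algebra of all such $\phi$ has transcendence degree at most $b$. It contains $\F_c$, so it is algebraic over $\F_c$ and commutes with it. By maximality it equals $\F_c$.

Now let $\psi\in S(\g\oplus\g)^\g$ commute with $H$, and let $\psi_0$ be its part of highest degree in $X$. The bracket in the first variable lowers this degree, and the bracket in the second variable preserves it. So $\psi_0(c,\cdot)$ commutes with $H(c,\cdot)$, and also with $\h$. Hence $\psi_0(c,\cdot)\in\F_c$ for the $c$ chosen above and for their conjugates, which form a Zariski dense set.

The monomials $p^J(c,\cdot)$ in the $p_{ij}(c,\cdot)$, $j\ge1$, are linearly independent at every regular $c$. Therefore
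\[
\psi_0(X,X')=\sum_J\psi_J(X)\,p^J(X,X')
\]
with unique functions $\psi_J$, which are invariant and have no poles on the set of regular elements. The complement of this set has codimension three, so $\psi_J\in S(\g)^\g$ and $\psi_0\in\F$. Since $\F\subset\gr\Gamma$ is Poisson-commutative, we can subtract $\psi_0$ and use induction.
\end{proof}

Passing to symbols, we find that $\gr\Gamma=\F$, and that $\Gamma$ is the centralizer in $(U(\g)^{\ot2})^\g$ of any of its elements with symbol $H$. Our $\g$ has no cubic invariant, and hence, by Kostant's theorem on covariants, no quadratic equivariant map $\g\to\g$. So the invariants of degree at most $3$ are spanned by $1$ and the three quadratic Casimir elements, which commute with all invariants. Consequently:
\begin{equation}\label{rigid}
\text{$\Gamma$ is the centralizer in $(U(\g)^{\ot2})^\g$ of any invariant with symbol $H$.}
\end{equation}
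In particular $\sigma(\Gamma)=\Gamma$.

The involution $\sigma$ fixes the universal $R$-matrix. It is implemented on $V$ by an operator which preserves $\cap$ and $\cup$ up to reciprocal scalars. So $\sigma\ot\sigma$ fixes $\cC$ pointwise. Let $\cC^{(k)}\subset U(\g)^{\ot2}$ consist of the classes of $h^{-k}u$, where $u\in\cC\cap h^k\cU^{\ot2}$. By (\ref{taylor}) these classes have degree at most $k$. The spaces $\cC^{(k)}$ increase with $k$, and their union $\cC^0$ is a commutative algebra of $\sigma$-fixed invariants.

\begin{lemma}\label{lift}
We have $\cC^0\subset\Gamma$. Moreover:

{\rm(i)} for $k\le n$, each nonzero homogeneous $p\in\F'$ of degree $k$ is the symbol of an element of $\cC^{(k)}$;

{\rm(ii)} for $k<n$, each $\sigma$-fixed element of $\Gamma$ of degree at most $k$ lies in $\cC^{(k)}$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being clear. Invariants of degree at most $3$ lie in $\Gamma$. Once (i) is known for $k=4\le n$, the inclusion $\cC^0\subset\Gamma$ follows from (\ref{rigid}). A $\sigma$-fixed element of $\F$ of degree less than $n$ involves no Pfaffians, so it lies in $\F'$. Thus (i) in degrees up to $k$ implies (ii) for $k$, by successively subtracting lifts of symbols.

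To prove (i), use Lemma \ref{det} to choose $u\in\cC$ such that $\bar u$ has leading form $p$. Let $j$ be maximal with $u\in h^j\cU^{\ot2}$, and let $u_0$ be the class of $h^{-j}u$. In (\ref{taylor}) we have $a_J\in h\cO$ for $|J|<k$, and some $a_J$ with $|J|=k$ is a unit. Hence $j\le k$. If $j=k$, then $u_0$ has symbol $p$.

If $j<k$, then $u_0$ has degree at most $j-1$. It lies in $\Gamma$: for $k\le4$ because its degree is at most $2$, and for $k>4$ because $\cC^0\subset\Gamma$. By (ii) for $j-1$, it is the class of $h^{1-j}u'$ for some $u'\in\cC$. Replacing $u$ by $u-hu'$ keeps $\bar u$ and increases $j$. After finitely many steps $j=k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c), (d)]
Let $\B^0$ be the image of $\B_2\cap\cU^{\ot2}$ in $U(\g)^{\ot2}$. Then $\cC^0\subset\B^0\subset\Gamma$, by (\ref{rigid}). In types $B$ and $C$ the algebra $\F=\F'$ is generated in degrees at most $n$, so Lemma \ref{lift} gives $\B^0=\Gamma$.

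In type $D$ choose $\sigma$-odd lifts to $\Gamma$ of the coefficients of $\mathrm{Pf}(\tau_1X+\tau_2X')$, and let $\pi(\tau_1,\tau_2)$ be their generating polynomial. These lifts and $\cC^0$ generate $\Gamma$. The coefficients of $\pi^2$ are $\sigma$-fixed, with symbols in $\F'$ of degree $n$. By Lemma \ref{lift} they lie in $\cC^0$. So two distinct characters of $\Gamma$ which agree on $\B^0$ take opposite values on $\pi$, and at most two characters have the same restriction.

The algebra $\Gamma$ has no nonzero $\sigma$-odd element of degree less than $r$. Hence $\pi(1,0)$, $\pi(0,1)$ and $\pi(1,1)$ are the Pfaffian Casimir elements of the two factors and of the diagonal. They lie in $\B^0$, because $Z$ specializes onto the centre of $U(\g)$. Two distinct characters with the same restriction must therefore vanish on all three. On the module of highest weight $\lambda$ the Pfaffian Casimir element is a nonzero multiple of $\prod_i\big((\lambda,\delta_i)+r-i\big)$, which vanishes only if $\sigma\lambda=\lambda$.

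Since $\Gamma$ has simple spectrum, $\B^0$ has the multiplicities claimed for two sites. The singular vectors of weight $\lambda''$ in the standard $\cO$-lattice of $V_\lambda\ot V_{\lambda'}$ reduce onto the classical singular vectors, because the dimensions agree. Lift a general element of $\B^0$ to $\B_2\cap\cU^{\ot2}$. Its characteristic polynomial reduces to the classical one, and multiplicities of roots can only increase under reduction. As $\Delta(Z)$ separates the weights $\lambda''$, this proves the assertions for $N=2$.

For larger $N$ extend scalars to the algebraic closure. By induction the first $N-1$ factors split into irreducible modules $V_\lambda$ carrying distinct characters of $\B_{N-1}$. On each $V_\lambda\ot V_{\lambda_N}$ the second algebra in (\ref{BN}) acts as $\B_2$, and the two-site result applies.
\end{proof}

\section{One-site families and related integrable Hamiltonians}

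The algebra $\B_2$ also yields complete families in $U$ itself, which are $q$-analogues of the argument shift algebras. For a character $a$ of $\Lambda$, define a linear map $\theta_a:U\ot U\to U$ of Harish-Chandra type by
\begin{equation}\label{theta}
\theta_a(u_-K_\mu u_+\ot u')=\varepsilon(u_-)\,a(\mu+\beta)\,u'\,S^{-1}(u_+)K_\beta .
\end{equation}
Here $u_-$ is a polynomial in the $F_i$, and $u_+$ is a polynomial in the $E_i$ of weight $\beta$.

\begin{theorem}
For $a\in\mathrm{Hom}(\Lambda,\C^*)$ the space $\M_a=\theta_a(\B_2)$ is a commutative algebra containing $Z$. For general $a$ it has transcendence degree $b$. On any given $V_{\lambda'}$ it has simple spectrum for general $a$.
\end{theorem}

\begin{proof}
Let $\mathrm{pr}:V_\lambda\ot V_{\lambda'}\to V_{\lambda'}$ take the coefficient of the highest vector of $V_\lambda$. For $\lambda$ far from the walls it maps the space of singular vectors bijectively onto $V_{\lambda'}$. In Sweedler's notation,
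\[
u_+\ot1=\sum\big(1\ot S^{-1}(u_{+(2)})\big)\Delta(u_{+(1)}).
\]
So $u_+\ot1$ acts on a singular vector $v$ as $K_\beta\ot S^{-1}(u_+)K_\beta$. It follows that $\mathrm{pr}(uv)=\theta_a(u)\,\mathrm{pr}(v)$ for $a(\mu)=q^{(\lambda,\mu)}$.

These characters are Zariski dense, and (\ref{theta}) is a Laurent polynomial in $a$. Hence $\theta_a$ is multiplicative on $\B_2$ for every $a$. Also $\theta_a(1\ot Z)=Z$.

Choose $\lambda$ far from the walls, and not $\sigma$-fixed in type $D$. By Theorem \ref{main}, some $u\in\B_2$ has distinct eigenvalues on the singular vectors. The discriminant of $\theta_a(u)$ on $V_{\lambda'}$ is then a nonzero Laurent polynomial in $a$. This proves the last assertion.

For complex $a$ the map $\theta_a$ sends $\A^{\ot2}$ to $\A$. Its reduction is the pull-back by a morphism $G^*\to G^*\times G^*$ whose second component is the identity. At the unit the matrix $A$ becomes the diagonal matrix $A_0$ with entries $a(2\mu)$, where $\mu$ runs over the weights of $V$. For general $a$ the element $c=(A_0+1)^{-1}(A_0-1)\in\h$ is regular. The coefficient of $\tau_2^j$ in the pull-back of $\Phi$ vanishes to order at least $j$. Its term of order $j$ is the corresponding coefficient of
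\[
\det(A_0+1)\,\det(\tau_0+2\tau_1c+\tau_2X).
\]
Among these forms $b$ are algebraically independent, so $\trdeg\M_a\ge b$. The upper bound $b$ is the case $N=1$ of the bound $Nb$ in Section 4.
\end{proof}

Thus, for general $a$ and every $\mathcal H\in\M_a$, the Hamiltonian $\Delta^{(N)}(\mathcal H)$ belongs to a commutative algebra with $Nb$ independent members. This covers the deformed Calogero--Gaudin Hamiltonians $\Delta^{(N)}(C)$, $C\in Z$.

As an example take $\g=\mathfrak{so}_5$, the complexified de Sitter algebra, for which $r=2$ and $b=6$. The Casimir family (\ref{cas}) has at most $4N-2$ independent members, while $\B_N$ has $6N-4$. Up to a factor and an element of $Z\ot Z$, the coefficient of $x$ in $t_1(x)$ is
\begin{equation}
\langle Y^2,Y'^{-1}\rangle-\nu^2\langle Y,Y'^{-2}\rangle ,
\end{equation}
and its Poissonian limit is $\tr(A^2B-AB^2)$.

The algebras $\B_N$ are defined over $\mathbb Q(i,q^{1/4})$. Their commutativity, transcendence degree and spectral properties therefore persist when $q$ is any transcendental complex number. We have not proved completeness at algebraic values of $q$, and the construction does not cover the exceptional Lie algebras. Removing the possible double eigenvalues in type $D$ calls for quantum analogues of the mixed Pfaffians, which remain to be constructed.

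\begin{thebibliography}{99}

\bibitem{Al} A.~Yu. Alekseev, Integrability in the Hamiltonian Chern--Simons theory, arXiv:hep-th/9311074.

\bibitem{BBHMR} A. Ballesteros, A. Blasco, F.~J. Herranz, F. Musso, O. Ragnisco, (Super)integrability from coalgebra symmetry: formalism and applications, arXiv:0905.1298.

\bibitem{BR} A. Ballesteros, O. Ragnisco, A systematic construction of completely integrable Hamiltonians from coalgebras, J. Phys. A 31 (1998); arXiv:solv-int/9802008.

\bibitem{CP} V. Chari, A. Pressley, \emph{A Guide to Quantum Groups}, Cambridge University Press, 1994.

\bibitem{CFR} A. Chervov, G. Falqui, L. Rybnikov, Limits of Gaudin algebras, quantization of bending flows, Jucys--Murphy elements and Gelfand--Tsetlin bases, arXiv:0710.4971.

\bibitem{DP} C. De Concini, C. Procesi, Quantum groups, in Lecture Notes in Math. 1565, Springer, 1993.

\bibitem{FFR} B. Feigin, E. Frenkel, N. Reshetikhin, Gaudin model, Bethe ansatz and critical level, Comm. Math. Phys. 166 (1994).

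\bibitem{FFTL} B. Feigin, E. Frenkel, V. Toledano Laredo, Gaudin models with irregular singularities, Adv. Math. 223 (2010).

\bibitem{GSS} D. Gurevich, P. Saponov, A. Slinkin, Bethe subalgebras in braided Yangians and Gaudin-type models, arXiv:1810.03126.

\bibitem{IKT} A.~P. Isaev, A.~N. Kirillov, V.~O. Tarasov, Bethe subalgebras in affine Birman--Murakami--Wenzl algebras and flat connections for $q$-KZ equations, arXiv:1510.05374.

\bibitem{IO} A.~P. Isaev, O.~V. Ogievetsky, On Baxterized solutions of reflection equation and integrable chain models, Nucl. Phys. B 760 (2007); arXiv:math-ph/0510078.

\bibitem{MN} L. Mezincescu, R.~I. Nepomechie, Fusion procedure for open chains, J. Phys. A 25 (1992).

\bibitem{MF} A.~S. Mishchenko, A.~T. Fomenko, Euler equations on finite-dimensional Lie groups, Math. USSR Izv. 12 (1978).

\bibitem{OR} R. Orellana, A. Ram, Affine braids, Markov traces and the category $\mathcal O$, in \emph{Algebraic Groups and Homogeneous Spaces}, Tata Institute, 2007.

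\bibitem{R1} L. Rybnikov, Centralizers of certain quadratic elements in Poisson--Lie algebras and argument shift method, arXiv:math/0608586.

\bibitem{R2} L. Rybnikov, A proof of the Gaudin Bethe Ansatz conjecture, Int. Math. Res. Not. (2020); arXiv:1608.04625.

\bibitem{SPBP} A.~M. Samoilenko, Y.~A. Prykarpatsky, D.~L. Blackmore, A.~K. Prykarpatsky, On the Liouville--Arnold integrable flows related with quantum algebras and their Poissonian representations, arXiv preprint, July 2004.

\bibitem{Sk} E.~K. Sklyanin, Boundary conditions for integrable quantum systems, J. Phys. A 21 (1988).

\bibitem{Ta} A.~A. Tarasov, The maximality of some commutative subalgebras in Poisson algebras of semisimple Lie algebras, Russian Math. Surveys 57 (2002).

\end{thebibliography}

\end{document}
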